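\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,array,tikz}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kb{\overline{k}}
\def\Sf{\mathcal S}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\def\dem{\noindent\textbf{Proof. }}
\def\fin{\hspace{0.3cm}$\square$\medskip}
\def\rmk{\noindent\textbf{Remark. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{nota}[theo]{Notation}
\newtheorem{asum}[theo]{Assumption}

\begin{document}

\noindent{\LARGE\textbf{Using the nodes of a double plane to show that Mah\'e's polynomials are not sums of three squares in $\R(x,y)$.}\par}
\vspace{0.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: }We give a short proof of V.~Mah\'e's theorem that certain explicit positive polynomials of degree $8$ are not sums of three squares in $\R(x,y)$, and we remove some of its hypotheses. In place of jacobian varieties we use the class groups of affine double planes branched along a parabola and at most four lines. Modulo $2$, a divisor class is determined by one element of $\Z/2\Z$ at each node of the branch curve. The whole descent then follows from one local computation at a node.

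\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Call a real polynomial in $n$ variables positive when it takes no negative value on $\R^n$. Artin solved Hilbert's 17th problem by showing that such a polynomial is a sum of squares of rational functions (see \cite{Artin}). Four squares are enough when $n=2$ (Hilbert, see \cite{Hilbert}), and $2^n$ squares are enough in general (Pfister, see \cite{Pfister}).

In two variables, three squares are not always enough. The first example, in 1971, was Motzkin's polynomial, which Cassels, Ellison and Pfister treated by a descent on an elliptic curve over $\R(x)$ (see \cite{CEP}). Further examples were obtained in this way by Christie and by Mac\'e and L.~Mah\'e (see \cite{Christie} and \cite{MaceMahe}).

Colliot-Th\'el\`ene related the question for a polynomial $P$ to the divisor classes on the surface $z^2+P=0$ that are invariant under complex conjugation. He deduced from the Noether--Lefschetz theorem that sufficiently general positive polynomials of even degree at least $6$ need four squares (see \cite{CT}). Benoist has since shown that sums of three squares are nevertheless dense among positive polynomials (see \cite{Benoist}).

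In 2007, V.~Mah\'e gave an explicit family of examples of degree $8$ in $y$ (see \cite{Mahe}). His proof applies a criterion of Huisman and L.~Mah\'e (see \cite{HM}) to the jacobian of a curve of genus $3$. He computes its $2$-primary torsion with Cantor's algorithm. He then shows that its rank over $\R(x)$ is zero by studying eight families of descent maps, attached to $2$-isogenies, to Richelot isogenies and to their duals. We know of no other proof.

Here we prove his theorem by working directly with divisors on affine surfaces $z^2=f$. A divisor has a \emph{parity} at each node of the curve $f=0$. Section~\ref{sec-planes} shows that the parities control the $2$-primary torsion of the class group and, when the components of $f=0$ are affine lines, its quotient modulo $2$. It also gives two rules satisfied by the parities of a rational divisor. Section~\ref{sec-twists} passes from classes invariant under conjugation to rational divisors on quadratic twists. Section~\ref{sec-four} applies the two rules to a parabola and four lines, and Section~\ref{sec-proof} concludes. We need no isogeny, no dual descent and no computation in a jacobian, and we use no result of \cite{Mahe} or \cite{HM}.

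Several ideas are borrowed. The starting point of Section~\ref{sec-proof} is that of \cite{CT}. The reduction to twists is the method of \cite{CEP} and \cite{Christie}. The splitting under $x\mapsto-x$ and $y\mapsto-y$ is taken from \cite{Mahe}, where relations close to those of Lemma~\ref{relations} are reached by other means. Proposition~\ref{genus} is a geometric form of Gauss's genus theory. For related descriptions of class groups and Brauer groups of double covers by means of the branch curve, see \cite{Ford} and \cite{CV}. For the triviality of a Galois action modulo $2$ when the branch curve consists of six rational lines, see \cite{EJ}.

\section{Notation.}\label{sec-nota}

Throughout, $k$ is a subfield of $\R$ and $\kb$ is its algebraic closure in $\C$. We put $G:=\mathrm{Gal}(\kb/k)$ and denote complex conjugation by $\sigma\in G$. Varieties and divisors are taken over $\kb$. Divisors are Weil divisors, and $\equiv$ is linear equivalence. A divisor is defined over $k$ when it is $G$-invariant.

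For nonzero elements of a field, $A\sim A'$ means that $A/A'$ is a square. In $k((T))$, a unit of $k[[T]]$ is equivalent to its constant term, and two constants are equivalent only if they are equivalent in $k$. In a formula containing $\pm$ or $\mp$, one takes all the upper signs or all the lower signs.

Besides Hilbert's Theorem 90 and Tarski's transfer principle, we use two classical results.
\begin{itemize}
\item[*] \emph{The N\'eron--Severi theorem} (see \cite{Lang}, Chapter 6). The Picard group of a smooth projective surface over $\kb$ is an extension of a finitely generated group by the group of points of an abelian variety.
\item[*] \emph{The theorems of Faddeev and Tsen} (see \cite{GS}, Chapter 6). Let $K:=\kb(X)$. A class in $\mathrm{Br}(K(Y))$ with trivial residue at every prime of $K[Y]$ comes from $\mathrm{Br}(K)$, and $\mathrm{Br}(K)=0$.
\end{itemize}
For the quaternion algebra $(f,h)$, the second result says the following. Let $f,h\in\kb[X,Y]$ be nonzero and coprime. If each of them is a square in the function field of every irreducible curve on which the other vanishes to odd order, then $h$ is a norm from $\kb(X,Y)(\sqrt f)$.

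\section{Statement of the results.}

\begin{nota}\label{nota-main}\rm
Let $\eta,\omega,\rho\in\R$ with $|\omega|\neq|\eta|$, and let $k:=\Q(\eta,\omega,\rho)$. Put
$$m:=\omega^2-\eta^2,\qquad b_1:=\frac{\rho^2-\eta^2}{m}-\frac m4,$$
$$B(X):=(X+b_1)^2-\eta^2,\qquad C(X):=2(X+b_1)+m-1,$$
$$P(X,Y):=(Y+1)\bigl(Y+C(X)\bigr)\bigl(Y^2+(1+C(X))Y+B(X)\bigr).$$
We also write $\mu:=m/2$, $a:=b_1-1$ and $C_\pm:=(\omega\pm1)^2-\eta^2$.
\end{nota}

\begin{asum}\label{ineq}
The inequalities $a>\mu>\omega>1+|\eta|$ hold.
\end{asum}

\begin{asum}\label{nonsq}
The elements listed below are nonsquares in $k$.
{\rm
$$\begin{array}{lll}
\textrm{(H1)}& a^2-\omega^2,\quad(\mu\pm\omega)(a+\mu),\quad(\mu\pm\omega)(a\pm\omega)&\textrm{[k, b--e]}\\[2pt]
\textrm{(H2)}& \mu^2-\omega^2,\quad(a\pm\omega)(a+\mu),\quad(\mu^2-\omega^2)(a^2-\omega^2)&\textrm{[a, f--h]}\\[2pt]
\textrm{(H3)}& m(\mu\pm\omega),\quad m(\mu\pm\omega)C_\mp&\textrm{[i, j]}\\[2pt]
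\textrm{(H4)}& C_+,\quad C_-,\quad C_+C_-&\textrm{[k]}\\[2pt]
\textrm{(H5)}& \nu(\mu+\omega)(a+\omega)(\omega-1\pm\eta)\ \textrm{ for }\nu\in\{m,\,a+\mu\}&\textrm{[m]}\\[2pt]
\textrm{(H6)}& m(a+\mu),\quad b_1^2-\eta^2&\textrm{[l, o]}
\end{array}$$}
\end{asum}

\begin{theo}\label{main}
With Notation~\ref{nota-main}, suppose that Assumptions~\ref{ineq} and~\ref{nonsq} hold. Then $P(x^2,y^2)$ is positive, and it is not a sum of three squares in $\R(x,y)$.
\end{theo}

\rmk This contains the main result of \cite{Mahe} (Theorem 2.5 in the arXiv version, whose numbering we follow). The inequalities are the same. Since
$$\omega^2-\eta^2\pm2\omega=2(\mu\pm\omega)\quad\textrm{and}\quad2b_1-2+\omega^2-\eta^2=2(a+\mu),$$
each element of our list is, up to a power of $4$, an element of the list in Assumption 2.4 of \cite{Mahe}. The letters in brackets give the corresponding items. Items n and p of that list and Assumption 2.3 of \cite{Mahe} are not assumed here.

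\begin{coro}[Mah\'e's example]
For $(\eta,\omega,\rho)=(23,34,547)$, the positive polynomial $P(x^2,y^2)\in\Q[x,y]$ is not a sum of three squares in $\R(x,y)$.
\end{coro}
\dem Here $m=627$, $a=14019/44$, $C_+=696$ and $C_-=56\cdot10$, which gives Assumption~\ref{ineq} and (H4). The numbers $\mu+\omega$, $\mu-\omega$, $a+\omega$, $a-\omega$, $a+\mu$ are
$$\frac{5\cdot139}{2},\quad\frac{13\cdot43}{2},\quad\frac{5\cdot29\cdot107}{44},\quad\frac{7\cdot1789}{44},\quad\frac{3\cdot73\cdot127}{44},$$
and $b_1^2-\eta^2\sim31\cdot67\cdot421$. So each remaining element of the list has odd valuation at one of the primes $139$, $43$, $107$, $1789$, $127$, $67$.\fin

\section{Divisor classes on a nodal double plane.}\label{sec-planes}

\subsection{The parity of a divisor at a node.}

\begin{nota}\label{nota-plane}\rm
Let $f\in k[X,Y]$ be nonconstant and squarefree. Assume that the affine curve $f=0$ is connected, that its irreducible components $\Gamma_i:f_i=0$ are smooth, and that its singular points are nodes, that is, transversal intersections of exactly two components.

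Let $\Sf_f$ be the normal affine surface $z^2=f$, let $\iota$ be the involution $z\mapsto-z$, and let $M=M_f$ be the divisor class group of $\Sf_f$. The \emph{ramification curve} $R_i$ is the reduced curve above $\Gamma_i$. It is isomorphic to $\Gamma_i$, and $\iota$ fixes it pointwise.
\end{nota}

For every divisor $D$ on $\Sf_f$ we have $D+\iota D=\dv(h)$ for some $h\in\kb(X,Y)^\times$. We call $h$ the \emph{norm} of $D$. It is unique up to a constant, and we take it in $k(X,Y)$ when $D$ is defined over $k$. In particular $\iota$ acts on $M$ by $-1$. Moreover $2R_i\equiv0$ and $\sum R_i=\dv(z)\equiv0$.

Call $D$ \emph{good} if it is effective and contains no $R_i$. Its norm is then a polynomial coprime to $f$. The divisor $\dv(z-f_i)-R_i$ is good, since its norm is $f_i-f/f_i$. Using these divisors and the relation $-E\equiv\iota E$, we see that every divisor $D$ is equivalent to a good one, which can be taken over $k$ if $D$ and the $f_i$ are defined over $k$.

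At a node $p$, write $f=UV$ with $U,V$ formal coordinates. The substitution
$$U=\xi^2,\qquad V=\theta^2,\qquad z=\xi\theta$$
identifies the completed local ring of $\Sf_f$ above $p$ with the ring of even series in $\kb[[\xi,\theta]]$. This double cover is unramified away from the origin, and $\kb[[\xi,\theta]]$ is factorial. So the pull-back of $D$ has an equation $\phi(\xi,\theta)$.

The \emph{parity} $\eps_p(D)\in\Z/2\Z$ is the order of $\phi$ at the origin, modulo $2$. It is additive in $D$ and vanishes on principal divisors, which gives a homomorphism
$$\eps:M\longrightarrow(\Z/2\Z)^{\{\textrm{nodes}\}}.$$
We have $\eps_p(R_i)=1$ exactly when $p\in\Gamma_i$. In exponents, parities are read as $0$ or $1$. The next lemma shows in particular that they do not depend on the choice of $U$ and $V$.

\begin{lemm}\label{local}
Let $D$ be a good divisor with norm $h$.
\begin{enumerate}
\item The function $h|_{\Gamma_i}$ has odd order at a point $p\in\Gamma_i$ if and only if $p$ is a node and $\eps_p(D)=1$.
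\item Let $p$ be a node and $\eps:=\eps_p(D)$. If $D$, $p$, $U$ and $V$ are defined over $k$, there is $c\in k^\times$ such that
$$h|_{V=0}\sim c\,U^{\eps}\ \textrm{ in }k((U))\qquad\textrm{and}\qquad h|_{U=0}\sim c\,(-V)^{\eps}\ \textrm{ in }k((V)).$$
\end{enumerate}
\end{lemm}
\dem If $p$ is not a node, the surface is smooth above $p$, and $D$ has a local equation $\phi$. Then $h=v\,\phi\,\iota(\phi)$ with $v$ a unit. This restricts to $v\phi^2$ on $R_i$, so the order is even.

Let $p$ be a node as in assertion 2, and take $\phi\in k[[\xi,\theta]]$. The series $\phi(-\xi,-\theta)$ is the product of $\phi$ by a unit with constant term $(-1)^\eps$. Replacing $\phi$ by its unit multiple $\phi(\xi,\theta)+(-1)^\eps\phi(-\xi,-\theta)$, we may assume that $\phi(-\xi,-\theta)=(-1)^\eps\phi(\xi,\theta)$. Thus $\phi(\xi,0)=\xi^\eps\psi_1(U)$ and $\phi(0,\theta)=\theta^\eps\psi_2(V)$ for some series $\psi_1,\psi_2$. Since $\iota$ lifts to $\theta\mapsto-\theta$, we have
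$$h=v\,\phi(\xi,\theta)\,\phi(\xi,-\theta)$$
with $v$ an even unit. Setting $\theta=0$ gives $vU^\eps\psi_1^2$, and setting $\xi=0$ gives $v(-V)^\eps\psi_2^2$. This proves assertion 2 with $c=v(0,0)$. The same computation over $\kb$ proves assertion 1 at any node.\fin

\begin{coro}\label{rules}
Assume that the $f_i$ and the nodes are defined over $k$. Let $D$ be a good divisor defined over $k$, with norm $h$.
\begin{description}
\item[Node rule.] Let $(u,s)$ be affine coordinates over $k$. Suppose that the branches at a node $p$ are $s=s_1$ and $s=s_2$ with $s_1,s_2\in k[[u-u(p)]]$, and write $f=(s-s_1)(s-s_2)\kappa$. Then
$$h(u,s_1)\,h(u,s_2)\sim\kappa(p)^{\eps_p(D)}\quad\textrm{in }k((u-u(p))).$$
\item[Sign rule.] Consider a curvilinear polygon in $\R^2$ whose corners are nodes and whose sides are arcs of $f=0$ joining consecutive nodes. If $f>0$ in its interior, then the parities of $D$ at its corners add up to $0$.
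\end{description}
\end{coro}
\dem For the node rule take $U=s-s_1$ and $V=(s-s_2)\kappa$. Then $U|_{V=0}=s_2-s_1$ and $-V|_{U=0}=(s_2-s_1)\kappa$. Now multiply the two relations of Lemma~\ref{local}.

For the sign rule, note that $h$ does not change sign along a side, since its zeros there have even order. At a corner $p\in\Gamma_i$ take $U=\pm f_i$ and $V=f/U$, both positive in the polygon near $p$. The signs of $h$ on the two sides through $p$ are those of $c$ and $(-1)^{\eps_p(D)}c$. Going once around the polygon, the sign changes an even number of times.\fin

\subsection{Torsion classes and doubles.}

\begin{prop}\label{genus}
We keep Notation~\ref{nota-plane}.
\begin{enumerate}
\item The $2$-primary torsion subgroup of $M$ is generated by the $R_i$, and $\eps$ is injective on it.
\item The group $M$ is finitely generated.
\item If every $\Gamma_i$ is isomorphic to the affine line, the kernel of $\eps$ is $2M$.
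\end{enumerate}
\end{prop}
\dem 1. If $2D\equiv0$, then $D-\iota D=\dv(w)$ for some $w$. The function $w\,\iota(w)\in\kb(X,Y)$ has divisor zero, so it is a constant, and we scale $w$ to make it $1$. Hilbert's Theorem 90 gives $w=\phi/\iota(\phi)$. The divisor $D-\dv(\phi)$ is $\iota$-invariant. Hence it is a combination of the $R_i$ and of pull-backs of plane curves, and the latter are principal. So $D\equiv\sum_{i\in I}R_i$ for some set $I$.

If moreover $\eps(D)=0$, no component in $I$ meets a component outside $I$. By connectedness $I$ is empty or contains all the components, and $D\equiv0$. Thus $\eps$ is injective on the $2$-torsion. As $\eps$ vanishes on $2M$, there is no element of order $4$ in $M$.

2. Embed the smooth locus of $\Sf_f$ as an open subset in a smooth projective surface. Then $M$ is the quotient of the Picard group of that surface by a finitely generated subgroup. A nonzero abelian variety has points of order $2^n$ for every $n$, and a finitely generated group has finite torsion. Since $M$ has no element of order $4$, the abelian variety in the N\'eron--Severi theorem must be zero.

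3. Let $D$ be good, with norm $h$ and $\eps(D)=0$. By Lemma~\ref{local}, $h|_{\Gamma_i}$ is a polynomial in one variable over $\kb$ whose zeros have even order, so it is a square. A curve on which $h$ vanishes to odd order splits in $\Sf_f$, because $\dv(h)=D+\iota D$. So $f$ is a square on such a curve. By the theorems of Faddeev and Tsen, $h=w\,\iota(w)$ for some $w$. The divisor $D':=D-\dv(w)$ satisfies $\iota D'=-D'$. If $E$ is its positive part, then $D'=E-\iota E\equiv2E$.\fin

\section{How to reduce to quadratic twists.}\label{sec-twists}

\begin{prop}\label{twists}
In Notation~\ref{nota-plane}, assume that the $f_i$ and the nodes are defined over $k$, that every $\Gamma_i$ is $k$-isomorphic to the affine line, and that the highest degree form of $f$ is not a square in $\kb[X,Y]$. Let $W$ be a subgroup of $M^\sigma$. Suppose that $\eps(D)\in\eps(W)$ for every $\zeta>0$ in $k$ and every divisor $D$ on $\Sf_{\zeta f}$ defined over $k$.

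Then $W$ has finite index in $M^\sigma$.
\end{prop}
\dem
\begin{description}
\item[Step 1.] The nodes are $k$-rational, so $G$ preserves parities. By Proposition~\ref{genus} it acts trivially on $M/2M$, and it acts on the lattice $\Lambda:=M/M_{tors}$ through a finite quotient. We diagonalize this action (this is Christie's lemma).

Each $\gamma\in G$ is congruent to $1$ modulo $2$ on $\Lambda$, so $(\gamma^2-1)/4$ is an integer matrix. It is diagonalizable and its eigenvalues have modulus at most $1/2$. Its powers tend to $0$, so it is nilpotent, hence zero. Thus $G$ acts by involutions, which must commute, and the $(1\pm\gamma)/2$ are commuting projectors of $\Lambda$. Therefore $\Lambda$ is the direct sum of its eigenlattices $\Lambda_\chi$ for the characters $\chi:G\to\{\pm1\}$, and $\Lambda^\sigma$ is the sum of those with $\chi(\sigma)=1$.

\item[Step 2.] Fix $\chi$ with $\chi(\sigma)=1$. Then $\chi(\gamma)=\gamma(\sqrt\zeta)/\sqrt\zeta$ for some $\zeta>0$ in $k$. Let $D$ be a divisor whose image in $\Lambda$ lies in $\Lambda_\chi$. The classes $\gamma D-\chi(\gamma)D$ are torsion and have parity zero, so they have odd order. After replacing $D$ by an odd multiple, which does not change it modulo $2M$, we have $\gamma D\equiv\chi(\gamma)D$ for all $\gamma$.

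Transport $D$ to $\Sf_{\zeta f}$ by $z\mapsto\sqrt\zeta\,z$. This preserves norms, hence parities. Since $\iota$ acts by $-1$, the class of $D$ becomes $G$-invariant.

\item[Step 3.] This class contains a divisor defined over $k$. To see it, note first that the units of $\Sf_{\zeta f}$ are constant: if $A+A'z$ is a unit, then $A^2-\zeta fA'^2$ is constant, and the hypothesis on the highest degree form forces $A'=0$. Choose a smooth $k$-point of $\Sf_{\zeta f}$ on a ramification curve, and move $D$ in its class away from this point. There is a unique function $w_\gamma$ with divisor $\gamma D-D$ and value $1$ at the point. By uniqueness $(w_\gamma)$ is a cocycle, so $w_\gamma=\gamma(w)/w$ by Hilbert's Theorem 90. Then $D-\dv(w)$ is defined over $k$.
\end{description}
The hypothesis now gives $\eps(D)\in\eps(W)$, that is, $D\in W+2M$. Let $\overline W\subset\Lambda^\sigma$ be the image of $W$. We have proved that $\Lambda^\sigma\subset\overline W+2\Lambda$. As $\Lambda$ is torsion-free, this gives $\Lambda^\sigma=\overline W+2\Lambda^\sigma$, so the finitely generated group $\Lambda^\sigma/\overline W$ is finite.\fin

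\section{A parabola and four lines.}\label{sec-four}

From now on we use Notation~\ref{nota-main} and Assumptions~\ref{ineq} and~\ref{nonsq}. They do not depend on the signs of $\eta$ and $\rho$, and $\eta\neq0$ by (H4). So we assume that $\eta>0$ and $\rho\geq0$.

\subsection{The configuration.}\label{config}

In the coordinates $u:=X+a$ and $s:=Y+1+u+\mu$ we have $P=L_1L_2F$, where
$$L_1:=Y+1=s-(u+\mu),\qquad L_2:=Y+C(X)=s+(u+\mu),$$
\begin{equation}\label{eqF}
F:=L_1L_2+u^2-\omega^2=s^2-(mu+\mu^2+\omega^2).
\end{equation}
We name each curve after its equation. Thus $F$ is a parabola, parametrized by $s$. The lines $L_1$ and $Y$ are parallel, and $\rho^2=ma+\mu^2+\omega^2$. The five curves $L_1,L_2,F,X,Y$ meet at the following points.
$$\begin{array}{c|c|c|c}
\textrm{point}&\textrm{curves}&u&s\\\hline
o&L_1,\ L_2&-\mu&0\\
p_\pm&L_1,\ F&\pm\omega&\mu\pm\omega\\
q_\pm&L_2,\ F&\pm\omega&-(\mu\pm\omega)\\
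r_0&Y,\ L_2&-\mu-1/2&1/2\\
r_\pm&Y,\ F&-1\pm\eta&\mu\pm\eta\\
t_0&X,\ Y&a&a+\mu+1\\
t_1&X,\ L_1&a&a+\mu\\
t_2&X,\ L_2&a&-(a+\mu)\\
t_\pm&X,\ F&a&\pm\rho
\end{array}$$
Assumption~\ref{ineq} gives $\mu+\omega<\rho<a+\mu$. It follows that these thirteen points are distinct, so they are nodes, and that they occur in the following order (see Figure~\ref{fig}):
$$L_1:\ o,p_-,p_+,t_1;\qquad L_2:\ r_0,o,q_-,q_+,t_2;\qquad Y:\ r_0,r_-,r_+,t_0;$$
$$X:\ t_2,t_-,t_+,t_1,t_0;\qquad F:\ t_-,q_+,q_-,p_-,r_-,r_+,p_+,t_+.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw[thick] (25:2) arc (25:335:2) node[right]{$F$};
\draw (-3.6,-0.446)--(2,2.788) node[right]{$L_1$};
\draw (-3.8,0.561)--(2,-2.788) node[right]{$L_2$};
\draw (-3.8,-0.115)--(2,3.233) node[right]{$Y$};
\draw (1.4,3.4)--(1.4,-3) node[below]{$X$};
\fill (-2.828,0) circle (1.4pt) node[below]{$o$};
\fill (-1.932,0.518) circle (1.4pt) node[below right]{$p_-$};
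\fill (0.518,1.932) circle (1.4pt) node[below]{$p_+$};
\fill (-1.932,-0.518) circle (1.4pt) node[below left]{$q_-$};
\fill (0.518,-1.932) circle (1.4pt) node[above]{$q_+$};
\fill (-3.214,0.223) circle (1.4pt) node[above]{$r_0$};
\fill (-1.655,1.123) circle (1.4pt) node[above left]{$r_-$};
\fill (-0.145,1.995) circle (1.4pt) node[above]{$r_+$};
\fill (1.4,2.887) circle (1.4pt) node[above left]{$t_0$};
\fill (1.4,2.441) circle (1.4pt) node[below right]{$t_1$};
\fill (1.4,-2.441) circle (1.4pt) node[above right]{$t_2$};
\fill (1.4,1.428) circle (1.4pt) node[right]{$t_+$};
\fill (1.4,-1.428) circle (1.4pt) node[right]{$t_-$};
\end{tikzpicture}
\caption{The real configuration, drawn schematically.}\label{fig}
\end{figure}

For $\alpha,\beta\in\{0,1\}$ put $f_{\alpha\beta}:=-X^\alpha Y^\beta P$. The next table lists polygons to which the sign rule applies for $f_{\alpha\beta}$. In their interiors $X<0$.
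$$\begin{array}{l|cccc|l}
\textrm{corners}&L_1&L_2&F&Y&(\alpha,\beta)\\\hline
o\,p_-q_-&-&+&+&-&(0,0),\ (1,1)\\
q_-q_+&-&-&-&-&(0,0),\ (1,1)\\
p_-p_+&+&+&-&&(0,0)\\
r_-r_+&+&+&-&+&(0,1)\\
o\,r_0\,r_-p_-&+&+&+&-&(0,1)\\
p_-r_-r_+p_+&+&+&-&-&(1,1)\\
p_+t_+t_1\ \textrm{ and }\ q_+t_-t_2&-&+&+&-&(1,1)\\
t_-q_+q_-p_-p_+t_+&-&+&-&-&(1,0)
\end{array}$$

By (\ref{eqF}), $P=(L_1L_2)^2$ on the lines $u=\pm\omega$. So $\Sf_{f_{10}}$ contains the two $\sigma$-invariant curves
$$\ell_\pm:\qquad u=\pm\omega,\quad z=\sqrt{a\mp\omega}\;L_1L_2.$$
The norm of $\ell_\pm$ is $u\mp\omega$, so $\ell_\pm$ has parity $1$ exactly at $p_\pm$ and $q_\pm$.

\begin{prop}\label{four}
If $(\alpha,\beta)\neq(1,0)$, the group $M_{f_{\alpha\beta}}^\sigma$ is finite. The curves $\ell_+$ and $\ell_-$ generate a subgroup of finite index in $M_{f_{10}}^\sigma$.
\end{prop}

\subsection{Three relations between the parities.}

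Proposition~\ref{twists} applies to each $f_{\alpha\beta}$: every line meets the parabola, and $s+u$ divides the highest degree form exactly once. Let $W$ be generated by the ramification curves, together with $\ell_\pm$ when $(\alpha,\beta)=(1,0)$. Fix $\zeta>0$ in $k$ and a good divisor $D$, defined over $k$ and with norm $h$, on the surface
$$z^2=gL_1L_2F,\qquad g:=-\zeta X^\alpha Y^\beta.$$
To prove Proposition~\ref{four} we must show that $\eps(D)\in\eps(W)$.

Write $[p]:=\eps_p(D)$, with $[p]:=0$ if $p$ is not a node of $f_{\alpha\beta}=0$. We are free to add to $D$ the ramification curve $R_L$ above a component $L$, and then to move the sum to a good divisor. This changes exactly the parities on $L$. Using $R_{L_2}$ and $R_F$ if $\beta=1$, and then $R_{L_1}$ if $\alpha=1$, we arrange that
\begin{equation}\label{normal}
[r_0]=[r_-]=0\qquad\textrm{and}\qquad[t_1]+[t_2]+[t_+]+[t_-]=0.
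\end{equation}
Define elements of $\Z/2\Z$ by
$$d_\pm:=[p_\pm]+[q_\pm],\qquad e:=[r_+],\qquad j:=[t_+]+[t_-].$$
The table of points gives
$$g(p_\pm)=(-1)^{\alpha+\beta+1}\zeta(a\mp\omega)^\alpha,\qquad g(q_\pm)=C_\pm^{\beta}\,g(p_\pm),$$
$$g(o)=(-1)^{\alpha+\beta+1}\zeta(a+\mu)^\alpha.$$

\begin{lemm}\label{relations}
Under {\rm(\ref{normal})}, there is $c\in k^\times$ such that, in $k$,
\begin{gather}
c\,(1-\eta\pm\omega)^e\sim g(p_\pm)^{d_\pm}\,C_\pm^{\beta[q_\pm]},\tag{A$_\pm$}\\
c\,(-m)^e\bigl(m(\mu+\omega)\bigr)^{d_+}\bigl(m(\mu-\omega)\bigr)^{d_-}\bigl(m(a+\mu)\bigr)^{j}\sim\bigl(g(o)(\mu^2-\omega^2)\bigr)^{[o]}.\tag{B}
\end{gather}
\end{lemm}
\dem Let $h_1,h_2\in k[u]$ and $h_F\in k[s]$ be the restrictions of $h$ to $L_1$, $L_2$ and $F$. By Lemma~\ref{local}, each of them is, up to a constant and a square, the product of the linear factors that vanish at the nodes of parity $1$ on the curve concerned. For a point $p$ of the parabola, we have on the parabola
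\begin{equation}\label{parab}
(s-s(p))(-s-s(p))=m(u(p)-u).
\end{equation}
Hence $N:=h_F(s)h_F(-s)\in k[u]$ satisfies
\begin{equation}\label{eqN}
N\sim\bigl(-m(u+1-\eta)\bigr)^e\bigl(m(\omega-u)\bigr)^{d_+}\bigl(m(-\omega-u)\bigr)^{d_-}\bigl(m(a-u)\bigr)^j.
\end{equation}
Each of $o,p_\pm,q_\pm$ contributes twice to the product $h_1h_2N$. So (\ref{normal}) gives
\begin{equation}\label{eqH}
h_1h_2N\sim c\,(u+1-\eta)^e\quad\textrm{in }k(u),\textrm{ for some }c\in k^\times.
\end{equation}

Near $u=\pm\omega$, write $F=(s-\delta)(s+\delta)$, where $\delta\in k[[u\mp\omega]]$ has constant term $\mu\pm\omega$. In the node rule we have $\kappa=gL_2(s+\delta)$ at $p_\pm$ and $\kappa=gL_1(s-\delta)$ at $q_\pm$. In both cases $\kappa$ takes the same value as $4s^2g$ at the node. Therefore, in $k((u\mp\omega))$,
\begin{equation}\label{eqp}
h_1\,h_F(\delta)\sim g(p_\pm)^{[p_\pm]}\qquad\textrm{and}\qquad h_2\,h_F(-\delta)\sim g(q_\pm)^{[q_\pm]}.
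\end{equation}
Multiplying these relations and using (\ref{eqH}), we get (A$_\pm$).

At $o$ we have $\kappa=gF$, so $h_1h_2\sim(g(o)(\mu^2-\omega^2))^{[o]}$ in $k((u+\mu))$. To get (B), multiply (\ref{eqN}) by (\ref{eqH}), remove the square factors, and set $u=-\mu$.\fin

\subsection{A proof of Proposition~\ref{four}.}

In each case we apply the sign rule to the polygons listed in Subsection~\ref{config}.

\medskip
\noindent\textbf{Case $(\alpha,\beta)=(0,0)$.} Using $R_{L_1}$ and $R_{L_2}$ we assume that $[p_-]=[q_-]=0$. The three polygons give $[o]=[q_+]=[p_+]=0$. So $\eps(D)=0$.

\medskip
\noindent\textbf{Case $(\alpha,\beta)=(0,1)$.} Here $j=0$. Using $R_{L_1}$, which preserves (\ref{normal}), we assume that $[o]=0$. The two polygons give $e=[p_-]=0$. Lemma~\ref{relations} reads
$$\zeta^{d_+}C_+^{[q_+]}\sim\zeta^{d_-}C_-^{[q_-]}\sim\bigl(m(\mu+\omega)\bigr)^{d_+}\bigl(m(\mu-\omega)\bigr)^{d_-}.$$
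If $d_\pm=1$ and $d_\mp=0$, then $m(\mu\pm\omega)\sim C_\mp^{[q_\mp]}$, contrary to (H3). So $d_+=d_-$, and (H4) gives $[q_+]=[q_-]=0$. Then $[p_+]=[p_-]=0$, and $\eps(D)=0$.

\medskip
\noindent\textbf{Case $(\alpha,\beta)=(1,1)$.} The five polygons give
$$[o]=d_-,\qquad[q_-]=[q_+],\qquad[p_-]+[p_+]=e,$$
$$[p_+]=[t_+]+[t_1],\qquad[q_+]=[t_-]+[t_2].$$
By (\ref{normal}) the second line gives $d_+=0$. The first line then gives $[o]=d_-=e$. If $e=1$, relations (A$_-$) and (B) read
$$c\,(\omega-1+\eta)\sim\zeta(a+\omega)C_-^{[q_-]},\qquad c\,\bigl(m(a+\mu)\bigr)^j\sim\zeta(a+\mu)(\mu+\omega).$$
As $C_-=(\omega-1+\eta)(\omega-1-\eta)$, their product contradicts (H5).

So $e=0$, and (A$_\pm$) reads $c\sim C_\pm^{[q_\pm]}$. By (H4) we get $[q_\pm]=0$, hence $[p_\pm]=0$ and $c\sim1$. Now (B) and (H6) give $j=0$. Thus $t_1,t_+,t_-,t_2$ have the same parity, and using $R_X$ we assume that it is $0$.

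Only $[t_0]$ remains. Up to squares, $h_F$ is a constant and $h|_{Y=0}$ is a constant times $X^{[t_0]}$. The node rule at $r_+$ and at $r_-$ shows that $(X(r_+)X(r_-))^{[t_0]}\sim1$. Since $X(r_+)X(r_-)=b_1^2-\eta^2$, hypothesis (H6) gives $[t_0]=0$. So $\eps(D)=0$.

\medskip
\noindent\textbf{Case $(\alpha,\beta)=(1,0)$.} Here $e=0$, and the hexagon gives $j=d_++d_-$. Relation (A$_\pm$) reads $c\sim(\zeta(a\mp\omega))^{d_\pm}$. Since $a^2-\omega^2$ is not a square, one of $d_+,d_-$ is $0$, and so $c\sim1$. If $d_\pm=1$, then $j=1$ and $\zeta\sim a\mp\omega$, and (B) becomes
$$(\mu\pm\omega)(a+\mu)\sim\bigl((a\mp\omega)(a+\mu)(\mu^2-\omega^2)\bigr)^{[o]}.$$
Both values of $[o]$ contradict (H1).

So $d_+=d_-=j=0$. Thus $[t_+]=[t_-]$ and $[t_1]=[t_2]$. Using $R_X$ and $R_F$ we make these four parities $0$. This preserves (\ref{normal}) and $d_\pm=0$, so we still have $c\sim1$.

Suppose that $[o]=1$. Then (B) gives $\zeta\sim(a+\mu)(\mu^2-\omega^2)$. By (\ref{parab}), $h_F$ is equivalent to a constant times $(u-\omega)^{[p_+]}(u+\omega)^{[p_-]}$. Hence $h_1h_F\sim c'(u+\mu)$ on the parabola, for some $c'\in k^\times$. By (\ref{eqp}) we get $c'(\mu\pm\omega)\sim(\zeta(a\mp\omega))^{[p_\pm]}$, and therefore
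$$\mu^2-\omega^2\sim\bigl(\zeta(a-\omega)\bigr)^{[p_+]}\bigl(\zeta(a+\omega)\bigr)^{[p_-]}.$$
Each of the four values of $([p_+],[p_-])$ makes one of the four elements of (H2) a square. So $[o]=0$, and $\eps(D)=[p_+]\eps(\ell_+)+[p_-]\eps(\ell_-)$.

\medskip
In all cases $\eps(D)\in\eps(W)$. Since the ramification curves are torsion, Proposition~\ref{four} follows from Proposition~\ref{twists}.\fin

\section{A proof of Theorem~\ref{main}.}\label{sec-proof}

For $X,Y\geq0$ we have $u\geq a>\omega$. So $L_2>L_1>0$, and $F>0$ by (\ref{eqF}). Hence $P(x^2,y^2)$ is positive.

Put $f:=-P(x^2,y^2)$. The map $(x,y)\mapsto(x^2,y^2)$ is \'etale off the axes, and $P=0$ meets $XY=0$ transversally, at smooth points of both curves. So the preimages of $L_1$, $L_2$ and $F$ are smooth, and the singular points of $f=0$ are nodes lying above $o$, $p_\pm$ and $q_\pm$. The preimage of $L_1$ is the pair of lines $y=\pm i$. The preimages of $L_2$ and $F$ are a conic and a quartic. They are irreducible, because on $L_2$ and on $F$ the functions $X$ and $Y$ have simple zeros at distinct points. Each line meets the conic and the quartic. Thus Notation~\ref{nota-plane} applies to $f$, and we put $M:=M_f$.

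Suppose that $P(x^2,y^2)=A_1^2+A_2^2+A_3^2$ in $\R(x,y)$, with $A_1\neq0$. By Tarski's principle we may take the coefficients of $A_1,A_2,A_3$ in the real closed field $\kb\cap\R$. On $\Sf_f$, the function
$$w:=\frac{A_1+iA_2}{A_3+iz}\qquad\textrm{satisfies}\qquad w\,\sigma(w)=-1.$$
If $D$ is its divisor of zeros, then $\dv(w)=D-\sigma D$. So the class of $D$ lies in $M^\sigma$.

Let $x_1:=i\sqrt{a-\omega}$, $x_2:=i\sqrt{a+\omega}$, $x_3:=-x_1$ and $x_4:=-x_2$, and put $Q:=(y^2+1)(y^2+C(x^2))$. By (\ref{eqF}),
\begin{equation}\label{eqQ}
(z-iQ)\,\iota(z-iQ)=P(x^2,y^2)-Q^2=Q\prod_{\nu=1}^4(x-x_\nu).
\end{equation}
Let $E_\nu$ be the curve $x=x_\nu$, $z=iQ$. The other curve above the line $x=x_\nu$ is $\iota E_\nu\equiv-E_\nu$.

\begin{description}
\item[Step 1: some nonzero multiple of $D$ is equivalent to a combination of the $E_\nu$.]
Let $\tau_x$ and $\tau_y$ be the involutions of $\Sf_f$ that change the sign of $x$ and of $y$ respectively. The finite morphism
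$$\pi_{\alpha\beta}:\Sf_f\longrightarrow\Sf_{f_{\alpha\beta}},\qquad(x,y,z)\longmapsto(x^2,y^2,x^\alpha y^\beta z)$$
is defined over $k$. It is Galois, with group generated by $\iota^\alpha\tau_x$ and $\iota^\beta\tau_y$. Hence on $M$ we have
$$\sum_{\alpha,\beta}\pi_{\alpha\beta}^*\,\pi_{\alpha\beta*}=\sum_{\alpha,\beta}\bigl(1+(-1)^\alpha\tau_x\bigr)\bigl(1+(-1)^\beta\tau_y\bigr)=4.$$
The classes $\pi_{\alpha\beta*}D$ are $\sigma$-invariant, and $\pi_{10}^*\ell_\pm$ lies above the lines $x=x_\nu$. So the claim follows from Proposition~\ref{four}.

\item[Step 2: the multiple can be taken odd, up to ramification curves.]
By (\ref{eqQ}), $\dv(z-iQ)$ is the sum of $E_1+\dots+E_4$ and of ramification curves. So $E_1+\dots+E_4$ is torsion, and Step 1 gives a relation
$$nD=n_1E_1+n_2E_2+n_3E_3\quad\textrm{in the lattice }M/M_{tors},$$
where we may assume that $\gcd(n,n_1,n_2,n_3)=1$.

The four nodes $(x_\nu,i)$ lie on the same two components. By Proposition~\ref{genus}, a torsion class therefore has the same parity at all four. By Lemma~\ref{local}, $E_\nu$ has parity $1$ at $(x_\nu,i)$ and $0$ at the other three. If $n$ were even, then $n_1,n_2,n_3,0$ would all have the same parity, which is impossible. So $n$ is odd.

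After multiplying $n$ by a further odd integer, Proposition~\ref{genus} gives $nD=D'+\dv(\phi)$, where $D'$ is a combination of the $E_\nu$ and of ramification curves. The function $w':=w^n\sigma(\phi)/\phi$ satisfies
$$w'\sigma(w')=-1\qquad\textrm{and}\qquad\dv(w')=D'-\sigma D'.$$

\item[Step 3: restriction to the conic.]
The ramification curves above the conic and the quartic are $\sigma$-invariant, so they cancel in $D'-\sigma D'$. Taking norms, we get
$$w'\,\iota(w')=c\prod_\lambda\bigl(\lambda/\sigma(\lambda)\bigr)^{n_\lambda},$$
where $c\in\kb^\times$, $n_\lambda\in\Z$, and $\lambda$ runs through $x-x_1$, $x-x_2$ and $y-i$. Restrict this identity to the ramification curve above the conic, where its left side becomes $w'^2$. Each $\lambda$ has a simple zero on the conic, at a node above $q_+$, $q_-$ or $o$, where the five other linear factors do not vanish. So every $n_\lambda$ is even, and on this curve
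$$w'=c'\prod_\lambda\bigl(\lambda/\sigma(\lambda)\bigr)^{n_\lambda/2}\qquad\textrm{with }c'\in\kb^\times.$$
Then $-1=w'\sigma(w')=|c'|^2$, which is absurd.
\end{description}
Hence $P(x^2,y^2)$ is not a sum of three squares in $\R(x,y)$.\fin

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{CEP71}

\bibitem[Art27]{Artin} E.~Artin. \"Uber die Zerlegung definiter Funktionen in Quadrate. \emph{Abh. Math. Sem. Univ. Hamburg}, 5:100--115, 1927.

\bibitem[Ben18]{Benoist} O.~Benoist. Sums of three squares and Noether--Lefschetz loci. \emph{Compositio Math.}, 154:1048--1065, 2018.

\bibitem[CEP71]{CEP} J.~W.~S.~Cassels, W.~J.~Ellison and A.~Pfister. On sums of squares and on elliptic curves over function fields. \emph{J. Number Theory}, 3:125--149, 1971.

\bibitem[Chr76]{Christie} M.~R.~Christie. Positive definite rational functions of two variables which are not the sum of three squares. \emph{J. Number Theory}, 8:224--232, 1976.

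\bibitem[CT93]{CT} J.-L.~Colliot-Th\'el\`ene. The Noether--Lefschetz theorem and sums of 4 squares in the rational function field $\R(x,y)$. \emph{Compositio Math.}, 86:235--243, 1993.

\bibitem[CV13]{CV} B.~Creutz and B.~Viray. On Brauer groups of double covers of ruled surfaces. arXiv:1306.3251.

\bibitem[EJ22]{EJ} A.-S.~Elsenhans and J.~Jahnel. 2-adic point counting on $K3$ surfaces. arXiv:2202.10853.

\bibitem[For13]{Ford} T.~J.~Ford. The Brauer group of an affine double plane associated to a hyperelliptic curve. arXiv:1303.5690.

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

\bibitem[Hil93]{Hilbert} D.~Hilbert. \"Uber tern\"are definite Formen. \emph{Acta Math.}, 17:169--197, 1893.

\bibitem[HM01]{HM} J.~Huisman and L.~Mah\'e. Geometrical aspects of the level of curves. \emph{J. Algebra}, 239:647--674, 2001.

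\bibitem[Lan83]{Lang} S.~Lang. \emph{Fundamentals of Diophantine geometry}. Springer, 1983.

\bibitem[Mah07]{Mahe} V.~Mah\'e. Using hyperelliptic curves to find positive polynomials that are not a sum of three squares in $\R(x,y)$. arXiv:math/0703722, 2007. Published in \emph{LMS J. Comput. Math.}, 11, 2008.

\bibitem[MM05]{MaceMahe} O.~Mac\'e and L.~Mah\'e. Sommes de trois carr\'es de fractions en deux variables. \emph{Manuscripta Math.}, 116:421--447, 2005.

\bibitem[Pfi67]{Pfister} A.~Pfister. Zur Darstellung definiter Funktionen als Summe von Quadraten. \emph{Invent. Math.}, 4:229--237, 1967.

\end{thebibliography}

\end{document}
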